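\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\ddc}{dd^c}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\euc}{\mathrm{euc}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}

\title[A short proof of scalar-flat ALE uniqueness]
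{A short proof of uniqueness for scalar-flat ALE K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Qi Yao's theorem that two cohomologous
scalar-flat ALE K\"ahler metrics with the same Euclidean model at
infinity are equal. The proof works with smooth solutions of a
nondegenerate Monge--Amp\`ere equation on bounded domains. The maximum
principle and Stokes' theorem give an inequality between their
velocities at the two endpoints. The initial velocity is concave in
the boundary data, and it follows that a limit of these velocities is
annihilated by the Lichnerowicz operator. Weak geodesics, uniform
$C^{1,1}$ estimates, Bergman kernels, and Fredholm theory for the
Lichnerowicz operator are not needed. We also recover uniqueness under
differentiated $o(1)$ asymptotics and in the asymptotically conical case.
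\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $(X,J)$ is a connected noncompact complex manifold of
dimension $n\geq2$. A complete K\"ahler metric $g$ on $X$ is
\emph{asymptotically conical} (AC) of order $\delta>0$ if the complement
of a compact set is identified with $(R_0,\infty)\times L$, for a closed
Riemannian manifold $(L,g_L)$, in such a way that
\begin{equation}\label{eq:decay}
 |\nabla_C^j(g-g_C)|_{g_C}=O(r^{-\delta-j}),\qquad 0\leq j\leq k,
 \qquad g_C=dr^2+r^2g_L .
\end{equation}
It is \emph{asymptotically locally Euclidean} (ALE) if $g_C$ is the flat
metric $g_\euc$ on $\CC^n/\Gamma$, for a finite group $\Gamma\subset U(n)$
without fixed points on the unit sphere. The integer $k$ is assumed to
be sufficiently large, and we allow ourselves to lower it by a fixed
amount. We extend $r$ to a smooth function $r\geq1$ on $X$.

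Yao \cite{Yao} recently proved that a K\"ahler class contains at most
one scalar-flat metric which is ALE of order $\delta>n-1$ in a given
chart. The purpose of this paper is to prove that theorem by more
elementary means.

\subsection{Uniqueness in the compact case}
Metrics of constant scalar curvature are the critical points of the
Mabuchi functional, which is convex along smooth geodesics of K\"ahler
potentials \cite{Mabuchi}. Chen \cite{Chen} approximated geodesics by
smooth $\eps$-geodesics and obtained uniqueness when $c_1<0$ or
$c_1=0$. Berman--Berndtsson \cite{BB} treated every K\"ahler class. They
proved convexity along weak geodesics by truncating the entropy and
using Bergman kernels, and they deduced uniqueness modulo automorphisms
by perturbing the functional. Chen--Li--P\u aun \cite{CLP} gave a second
proof of convexity. They also showed that the truncated functional is
almost convex along $\eps$-geodesics \cite[Section~5]{CLP}, and Li
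\cite{Li} studied the endpoint slopes along these paths.

\subsection{Earlier noncompact results}
Uniqueness for Ricci-flat ALE and AC K\"ahler metrics is treated in
\cite{Joyce,ConlonHein}. For scalar-flat metrics, Yao proved a weighted
$\ddc$-lemma in \cite{YaoMass}. In \cite{YaoGeo} he constructed $C^{1,1}$
geodesics on ALE manifolds and obtained uniqueness when a reference
metric has nonpositive Ricci curvature.

The general theorem is in \cite{Yao}, whose proof is the only one we
know. It extends the Bergman kernel argument to compactly supported weak
geodesics and proves weighted estimates for general ones. It then shows
that the entropy converges at every interior time, by means of rooftop
envelopes and tail estimates. Finally it solves the Lichnerowicz
equation in weighted spaces in order to perturb the functional.

\subsection{The difficulties caused by infinite volume}
Most of this work is spent on giving a meaning to the Mabuchi
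functional at interior times of a weak geodesic in infinite volume.
Uniqueness, however, needs only a comparison of the two endpoint slopes.
These slopes are linear in the endpoint velocities, so they behave well
under weak limits. We can therefore stay with smooth $\eps$-geodesics
on a bounded domain.

Two points then require an argument. The domain has an artificial
lateral boundary, on which we have no uniform control of second
derivatives. We handle it by an interior estimate in which the velocity
itself serves as the cutoff (Lemma~\ref{lem:upper}). Also, the slope
inequality is not strict. We extract uniqueness from it by moving one
endpoint and using concavity in the boundary data
(Lemma~\ref{lem:concave}). These two steps are the new ingredients.

\subsection{Main Theorems}
Let $\HH_{-\gamma}(X,\omega)$ be the set of smooth real functions $u$ with
$\omega_u=\omega+\ddc u>0$ and $|\nabla^ju|=O(r^{-\gamma-j})$ for $0\leq j\leq k$.
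We first prove uniqueness at the level of potentials. Here the cone and
the order $\delta>0$ are arbitrary.

\begin{mtheorem}\label{thm:potential}
Let $(X,J,\omega)$ be an AC K\"ahler manifold and let
$u\in\HH_{-\gamma}(X,\omega)$ with $\gamma>n-2$. If $\omega$ and $\omega_u$ are
scalar-flat, then $u=0$.
\end{mtheorem}

Together with the weighted $\ddc$-lemma, this gives the main theorem of
\cite{Yao}.

\begin{mtheorem}[Uniqueness of scalar-flat ALE K\"ahler metrics]\label{thm:main}
Let $\omega_0,\omega_1$ be scalar-flat K\"ahler forms on $(X,J)$ whose
metrics are ALE of order $\delta>n-1$ in the same chart. If
$[\omega_0]=[\omega_1]$, then $\omega_0=\omega_1$.
\end{mtheorem}

The two other uniqueness statements of \cite{Yao} follow as well.

\begin{mcorollary}[Differentiated $o(1)$ asymptotics]\label{cor:zero}
Theorem~\ref{thm:main} remains true if the decay assumption is replaced by
$|\nabla_\euc^j(g_i-g_\euc)|=o(r^{-j})$ for $i=0,1$ and $0\leq j\leq k$.
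\end{mcorollary}

\begin{mcorollary}[The AC case]\label{cor:ac}
Theorem~\ref{thm:main} remains true if $\CC^n/\Gamma$ is replaced by a
Ricci-flat K\"ahler cone with connected link, whose complex structure is
the limit of $J$ at infinity.
\end{mcorollary}

The paper \cite{Yao} also proves that the Mabuchi functional is finite,
continuous and convex along weak geodesics. We neither use nor reprove
those results.

\subsection{Outline of the proof}
In Section~\ref{sec:geodesics} we join a small compactly supported
potential $v$ to a cutoff of $u$ by an $\eps$-geodesic $U^v$ on a domain
of size $R$. In Section~\ref{sec:slope} we compare its endpoint slopes.
When $\omega$ and $\omega_u$ are scalar-flat, the result is
\[
 \liminf_{\eps\to0}\int_X\dot U^v_0\,S_{\omega_v}\,\omega_v^n
 \geq-CR^{2n-2\gamma-4}.
\]
Let $h$ be a weak limit of $\dot U^0_0$ as $\eps\to0$ and $R\to\infty$. In
Section~\ref{sec:unique} we replace $v$ by $sv$ and let $s\to0$ from both
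sides, as in Minty's trick for monotone operators. This shows that $h$
solves the homogeneous Lichnerowicz equation. Since $h$ decays, it is
zero. Convexity in time gives $h\leq u$, so $u\geq0$, and $u\leq0$ by
symmetry.

Several devices are borrowed. Cutting off the endpoint potential, the
form of the barrier in Lemma~\ref{lem:barrier}, and the integration by
parts in Lemma~\ref{lem:kernel} come from \cite[Sections~5.1, 4.4
and~7.1]{Yao}. The truncation in Section~\ref{sec:slope} is a smooth
version of the one in \cite{BB}, and its use along $\eps$-geodesics
follows \cite[Section~5]{CLP}. We prove all of these in the form needed
here, and no result of these three papers is assumed.

\section{Preliminaries}\label{sec:prelim}

Let $(X,J,\omega)$ be AC. We write $\ddc=\ii\partial\bar\partial$,
$\Delta_\omega=\tr_\omega\ddc$, $\vartheta=\Ric(\omega)$ and
$S_\omega=\tr_\omega\vartheta$, so that
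\begin{equation}\label{eq:scalar}
 S_{\omega_\varphi}=\tr_{\omega_\varphi}\vartheta
   -\Delta_{\omega_\varphi}\log(\omega_\varphi^n/\omega^n).
\end{equation}
Norms without a subscript refer to $\omega$. By \eqref{eq:decay},
\[
 |\nabla^jr|\leq Cr^{1-j}\quad(1\leq j\leq4),\qquad
 |\vartheta|\leq Cr^{-2},\qquad \Vol\{r\leq R\}\leq CR^{2n}.
\]
Fix $k_0>0$ with $-k_0\omega\leq\vartheta\leq k_0\omega$. Fix also a smooth
function $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. Given a large radius $R$, put
\[
 \chi_j=\chi(r/R-j).
\]
Thus $\chi_j=1$ for $r\leq jR$ and $\chi_j=0$ for $r\geq(j+1)R$.

\subsection{Quoted results}
Apart from the maximum principle and interior estimates for linear
elliptic equations, Theorem~\ref{thm:potential} uses two classical
facts. The first is the solvability of the nondegenerate Dirichlet
problem. No convexity of the boundary is required.

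\begin{theorem}[{Guan--Li \cite[Theorem~1.1]{GuanLi}; see also \cite{Boucksom}}]
\label{thm:dirichlet}
Let $D$ be a compact complex manifold of dimension $m\geq2$ with smooth
nonempty boundary. Let $\alpha$ be a smooth real $(1,1)$-form and $\mu$ a
smooth positive volume form on $D$. Suppose that $V\in C^\infty(D)$
satisfies $\alpha+\ddc V>0$ and $(\alpha+\ddc V)^m\geq\mu$. Then there is a
function $U$, smooth up to the boundary, with
\[
 \alpha+\ddc U>0,\qquad(\alpha+\ddc U)^m=\mu,\qquad U=V\ \text{ on }\partial D .
\]
\end{theorem}

For any such $V$ and $U$, the difference $V-U$ is a subsolution of a
linear elliptic equation without zeroth-order term. Hence $V\leq U$. We
call this the comparison principle. It shows in particular that $U$ is
unique.

The second fact is the Chern--Levine--Nirenberg inequality \cite{CLN}.
If $K$ is a compact subset of an open set $W\subset X$, and $\varphi$ is
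smooth on $W$ with $\omega_\varphi\geq0$ and $|\varphi|\leq M$, then
\begin{equation}\label{eq:cln}
 \int_K\omega\wedge\omega_\varphi^{n-1}\leq C(K,W,M,\omega).
\end{equation}

To pass from metrics to potentials we use, as \cite{Yao} does, the
following weighted $\ddc$-lemma.

\begin{theorem}[{Yao \cite[Theorem~D(i)]{YaoMass}; see also
\cite[Theorem~1.1]{YaoGeo}}]\label{thm:ddc}
Let $\omega_0,\omega_1$ be cohomologous scalar-flat K\"ahler forms which
satisfy \eqref{eq:decay} with $\delta>n-1$ in the same chart. Assume that
the cone is $\CC^n/\Gamma$, or is as in Corollary~\ref{cor:ac}. Then
$\omega_1=\omega_0+\ddc u$ with $u\in\HH_{-\gamma}(X,\omega_0)$ for some
$\gamma>2n-4$.
\end{theorem}

\subsection{Paths of potentials and a Green formula}
On the cylinder $\CC/\ii\ZZ$ with coordinate $\tau$, put $t=\tau+\bar\tau$
and $\Sigma=\{0\leq t\leq1\}$. The form $dA=\ii\,d\tau\wedge d\bar\tau$ has
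mass one on $\Sigma$. We say that a function or form is \emph{invariant}
if it is preserved by the rotations of the cylinder. Forms on $X$ are
pulled back to $X\times\Sigma$ without change of notation.

An invariant function $U$ is a path $U_t$ of functions on $X$, and
$\partial_\tau U=\partial_{\bar\tau}U=\partial_tU=:\dot U$. If $\omega_{U_t}>0$, then
\begin{equation}\label{eq:schur}
 (\omega+\ddc U)^{n+1}=(n+1)\,c(U)\,\omega_{U_t}^n\wedge dA,\qquad
 c(U)=\ddot U-|\partial_X\dot U|^2_{\omega_{U_t}},
\end{equation}
and $\omega+\ddc U$ is positive exactly where $c(U)>0$.

\begin{lemma}\label{lem:green}
Let $W\subset X$ be open and $\eta\in C_c^\infty(W)$. Let $\Xi$ be a smooth
invariant $(n,n)$-form on $W\times\Sigma$ which vanishes at every point of
$\supp d\eta\times\partial\Sigma$. Then $m(t)=\int_{X\times\{\tau\}}\eta\,\Xi$ satisfies
\[
 m'(1)-m'(0)=\int_{X\times\Sigma}\eta\,\ddc\Xi-\int_{X\times\Sigma}\ddc\eta\wedge\Xi .
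\]
\end{lemma}

\begin{proof}
Integration over the slices commutes with $\ddc$, so the left side equals
$\int_{X\times\Sigma}\ddc(\eta\Xi)$. Moreover,
\[
 \ddc(\eta\Xi)=\eta\,\ddc\Xi-\ddc\eta\wedge\Xi
   +\ii\,d\bigl((\bar\partial\eta-\partial\eta)\wedge\Xi\bigr).
\]
The last term integrates to zero by Stokes' theorem and the assumption
on $\Xi$.
\end{proof}

\section{\texorpdfstring{$\eps$}{Epsilon}-geodesics on bounded domains}
\label{sec:geodesics}

In this section and the next, $u\in\HH_{-\gamma}(X,\omega)$ with $\gamma>0$ is
fixed, and $R$ is large. Let $\VV_R$ be the symmetric convex set of real
$v\in C_c^\infty(\{r<R\})$ with
\[
 |v|+r|\partial v|+r^2|\ddc v|\leq\tfrac12r^{-\gamma}.
\]
Our endpoint potentials are
\begin{equation}\label{eq:data}
 \varphi_0=v\in\VV_R,\qquad\varphi_1=\chi_1u+R^{-\gamma}(1-\chi_7).
\end{equation}
Both vanish on the annulus
\[
 N=\{3R<r<6R\},
\]
where the integration by parts of Section~\ref{sec:slope} will be cut
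off. The small step $R^{-\gamma}(1-\chi_7)$ will make the velocity larger on
$\{r=8R\}$ than on $N$, which is what Lemma~\ref{lem:upper} needs.

Fix $0<\kappa\leq\frac14$ with $\omega_u\geq2\kappa\omega$. Since
$|\ddc\varphi_1|\leq CR^{-\gamma-2}$ on $\{r\geq R\}$, we have
$\omega_{\varphi_0},\omega_{\varphi_1}\geq2\kappa\omega$ for large $R$. We write
$w=\varphi_1-\varphi_0$.

\subsection{A barrier and the weighted velocity estimate}

\begin{lemma}\label{lem:barrier}
There is a constant $C_0$ with the following property. For every large
$R$ there is a smooth function $q$ on $X$, with
$0\leq q\leq C_0r^{-2\gamma-2}$ and $q=0$ on $N$, such that for all
$v\in\VV_R$ and $\eps>0$ the function
\[
 V=(1-t)\varphi_0+t\varphi_1-t(1-t)(q+\kappa^{-n}\eps)
\]
satisfies $\omega_{V_t}>0$ and $c(V)\,\omega_{V_t}^n\geq\eps\,\omega^n$ on
$X\times\Sigma$.
\end{lemma}

\begin{proof}
We take $q=b^2$, where
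\[
 b=A\,\zeta\,(1+r^2/\ell^2)^{-(\gamma+1)/2},\qquad\zeta=\chi_2+1-\chi_6,
\]
and the constants $A,\ell\geq1$ will not depend on $R$ or $v$. The cutoff
$\zeta$ vanishes on $N$ and equals $1$ on $\supp dw$. We have
$|\partial w|\leq Cr^{-\gamma-1}$ uniformly in $R$ and $v$, and
$1+r^2/\ell^2\leq2r^2$. So we can fix $A$ such that
$|\partial w|\leq\frac12\sqrt\kappa\,b$ for every $\ell\geq1$. For $R\geq\ell$ we
have $|\nabla^jb|\leq CA\ell^{-j}$, $j=0,1,2$. We can therefore fix $\ell$
such that $|\partial b|\leq\frac14\sqrt\kappa$ and $|\ddc q|\leq\kappa$. Then
\[
 \omega_{V_t}\geq\kappa\omega,\qquad
 |\partial_X\dot V|\leq|\partial w|+2b|\partial b|\leq\sqrt\kappa\,b,\qquad
 \ddot V=2b^2+2\kappa^{-n}\eps .
\]
Hence $c(V)\geq\kappa^{-n}\eps$, and the lemma follows.
\end{proof}

Choose a smooth function $\psi$ on $\RR$ which vanishes on $(-\infty,8R]$,
has $\psi'>0$ on $(8R,\infty)$, and tends to infinity. Put
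\[
 D=\{(x,\tau):\psi(r(x))\leq t(1-t)\},\qquad Y=\{r\leq8R\}\times\Sigma .
\]
The function $\psi(r)-t(1-t)$ equals $-\frac14$ at each of its critical
points, so $D$ is compact with smooth boundary. Moreover
$Y\subset D\subset X\times\Sigma$, and $\{r\leq8R\}\times\partial\Sigma\subset\partial D$.
By Lemma~\ref{lem:barrier}, \eqref{eq:schur} and
Theorem~\ref{thm:dirichlet}, there is a smooth solution $U=U^v$ on $D$ of
\begin{equation}\label{eq:ma}
 \Omega:=\omega+\ddc U>0,\qquad\Omega^{n+1}=(n+1)\,\eps\,\omega^n\wedge dA,
 \qquad U=V\ \text{ on }\partial D .
\end{equation}
It is unique, and hence invariant. From now on we assume
$\kappa^{-n}\eps\leq\frac14R^{-\gamma}$.

For $r(x)\leq8R$ the function $t\mapsto U_t(x)$ is convex. It lies above
$V_t(x)$ by comparison, and it agrees with $V_t(x)$ at $t=0,1$. Therefore
$\dot V_0\leq\dot U_t\leq\dot V_1$ and $\dot U_0\leq U_1-U_0$. That is,
\begin{equation}\label{eq:velocity}
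 |\dot U-w|\leq q+\kappa^{-n}\eps\quad\text{on }Y,\qquad
 \dot U_0\leq w\quad\text{on }\{r\leq8R\}.
\end{equation}
In particular, with $C_1$ independent of $R$, $\eps$ and $v$,
\begin{equation}\label{eq:bounds}
 |\dot U|\leq C_1r^{-\gamma}\quad\text{on }Y,\qquad
 |U|,\,|\dot U|\leq\kappa^{-n}\eps\quad\text{on }N\times\Sigma .
\end{equation}

\subsection{Dependence on the initial potential}

\begin{lemma}\label{lem:concave}
For $v\in\VV_R$ and $|s|\leq1$ we have
$|\dot U_0^{sv}-\dot U_0^0|\leq2C_1|s|$ on $\{r\leq8R\}$.
\end{lemma}

\begin{proof}
The function $q$ does not depend on $v$, so the boundary values in
\eqref{eq:ma} are affine in $v$. Since $\log\det$ is concave, a convex
combination of $U^{s_0v}$ and $U^{s_1v}$ is a subsolution of the problem
for the corresponding combination of $s_0$ and $s_1$. By comparison,
$s\mapsto U^{sv}$ is pointwise concave on $[-1,1]$. As $U_0^{sv}=sv$ is
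linear in $s$, the function
\[
 f(s)=\dot U_0^{sv}(x)=\lim_{t\downarrow0}t^{-1}\bigl(U_t^{sv}(x)-sv(x)\bigr)
\]
is concave too. Thus $f(1)-f(0)\leq(f(s)-f(0))/s\leq f(0)-f(-1)$ for
$s\neq0$. Finally, $|f|\leq C_1$ by \eqref{eq:bounds}.
\end{proof}

\subsection{An interior bound for the volume ratio}
Write $\Omega_t=\omega_{U_t}$ for the restriction of $\Omega$ to a slice, and
$|\cdot|_t$, $\tr_t$, $\Delta_t$ for its norm, trace and Laplacian. Put
\[
 F=\log(\Omega_t^n/\omega^n),\qquad c=c(U).
\]
By \eqref{eq:schur}, \eqref{eq:ma} and Cramer's rule,
\begin{equation}\label{eq:dtau}
 |d\tau|_\Omega^2=1/c=e^F/\eps,\qquad\Ric(\Omega)=\vartheta .
\end{equation}
The next inequality is the computation behind the Schwarz lemma,
applied to the function $\tau$.

\begin{lemma}\label{lem:bochner}
We have $\Delta_\Omega F\geq\tr_\Omega\vartheta-\tr_t\vartheta+|\partial_XF|_t^2$.
\end{lemma}

\begin{proof}
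At a given point choose an $\Omega$-unitary frame $e_0,\dots,e_n$ with
$e_1,\dots,e_n$ tangent to $X$. Denote covariant derivatives for $\Omega$ by
subscripts. Then $\tau_a=0$ for $a\geq1$, and $\tau_{ab}=\tau_{ba}$. Since
$\tau$ is holomorphic, Bochner's formula and \eqref{eq:dtau} give
\[
 \Delta_\Omega|d\tau|_\Omega^2=\sum_{a,b\geq0}|\tau_{ab}|^2+\vartheta_{0\bar0}|\tau_0|^2,
 \qquad F_b=\tau_{0b}/\tau_0 .
\]
Consequently
\[
 \Delta_\Omega F=\vartheta_{0\bar0}+|\tau_0|^{-2}\sum_{a\geq1,\,b\geq0}|\tau_{ab}|^2
 \geq\vartheta_{0\bar0}+\sum_{a\geq1}|F_a|^2 ,
\]
and $\vartheta_{0\bar0}=\tr_\Omega\vartheta-\tr_t\vartheta$.
\end{proof}

We now prove the only pointwise estimate on second derivatives that we
need. The argument is in the style of Pogorelov's interior estimate,
with a sublevel set of $\dot U$ as the domain.

\begin{lemma}\label{lem:upper}
For fixed $R$ and $v$, we have $F\leq C$ on $N\times\Sigma$ with $C$
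independent of $\eps$.
\end{lemma}

\begin{proof}
Put $H=\dot U$ and $\lambda=\frac12R^{-\gamma}$. By \eqref{eq:bounds},
$H\leq\lambda/2$ on $N\times\Sigma$. On $\{r=8R\}\times\Sigma$, \eqref{eq:velocity}
gives $H\geq\frac34R^{-\gamma}-C_0R^{-2\gamma-2}>\lambda$, because $R$ is large.
Differentiating \eqref{eq:ma} in $t$ shows that $H$ is $\Omega$-harmonic.
In product coordinates, $H_a=U_{a\bar\tau}=\Omega_{a\bar\tau}$ for every index
$a$. Thus
\begin{equation}\label{eq:H}
 \Delta_\Omega H=0,\qquad
 |\partial H|_\Omega^2=\Omega_{\tau\bar\tau}=\ddot U=c+|\partial_XH|_t^2 .
\end{equation}

Since $|U|\leq C_1+1$ on $Y$, the constant $B=k_0+C_1+1$ satisfies
$k_0\leq B-U\leq2B$. Let $p=1+4B^2$ and consider
\[
 Q=F+p\log(\lambda-H)+\tfrac12(B-U)^2+t^2\qquad\text{on }Y\cap\{H<\lambda\}.
\]
It suffices to bound $Q$ from above. As $Q\to-\infty$ when $H\to\lambda$, it
attains its maximum, at a point where $r<8R$. If $t\in\{0,1\}$ at this
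point, then $F$ is determined there by $\varphi_0$ or $\varphi_1$, and we are done.

Otherwise the point is interior. The equation $\partial_XQ=0$ reads
$p\,\partial_XH/(\lambda-H)=\partial_XF-(B-U)\partial_XU$. By Cauchy--Schwarz and the
choice of $p$,
\begin{equation}\label{eq:first-order}
 \frac{p\,|\partial_XH|_t^2}{(\lambda-H)^2}\leq|\partial_XF|_t^2+|\partial_XU|_t^2 .
\end{equation}
We use Lemma~\ref{lem:bochner}, in which
$\vartheta_{0\bar0}\geq-k_0\tr_\Omega\omega$, together with \eqref{eq:H} and
$\Delta_\Omega U=n+1-\tr_\Omega\omega$. The four terms of $Q$ satisfy
\begin{align*}
 \Delta_\Omega F&\geq-k_0\tr_\Omega\omega+|\partial_XF|_t^2,\\
 \Delta_\Omega\bigl(p\log(\lambda-H)\bigr)&=-p\,\bigl(c+|\partial_XH|_t^2\bigr)/(\lambda-H)^2,\\
 \Delta_\Omega\bigl(\tfrac12(B-U)^2\bigr)&\geq k_0\tr_\Omega\omega-2B(n+1)+|\partial_XU|_t^2,\\
 \Delta_\Omega(t^2)&=2/c .
\end{align*}
Adding these and using \eqref{eq:first-order}, we obtain
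\[
 0\geq\Delta_\Omega Q\geq\frac2c-2B(n+1)-\frac{p\,c}{(\lambda-H)^2}.
\]
So $y=(\lambda-H)/c$ satisfies $2y^2\leq2B(n+1)(\lambda-H)\,y+p$. Since $H$ is
bounded, $y\leq C$. By \eqref{eq:dtau}, $e^F(\lambda-H)=\eps y\leq C$. As
$p\geq1$, this bounds $Q$ at its maximum.
\end{proof}

\section{The endpoint slope inequality}\label{sec:slope}

In this section $R$ and $v$ are fixed. Constants may depend on them, but
not on $\eps$. The first variation of the Mabuchi functional at $\varphi$
in the direction $\xi$ is $-\int\xi\,S_{\omega_\varphi}\omega_\varphi^n$. The
following proposition therefore says that, in the limit, the final slope
is at least the initial one.

\begin{proposition}\label{prop:slope}
The solutions of \eqref{eq:ma} satisfy
\[
 \liminf_{\eps\to0}\int_X\chi_4\Bigl(
 \dot U_0\,S_{\omega_{\varphi_0}}\omega_{\varphi_0}^n
 -\dot U_1\,S_{\omega_{\varphi_1}}\omega_{\varphi_1}^n\Bigr)\geq0 .
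\]
\end{proposition}

\subsection{The mass in the cutoff region}
The errors caused by $\chi_4$ are controlled by the following variant of
the Chern--Levine--Nirenberg argument.

\begin{lemma}\label{lem:mass}
For every compact set $K\subset N$ and $0\leq j\leq n$,
\[
 \int_{K\times\Sigma}\Omega^j\wedge\omega^{n+1-j}\leq C_K\,\eps .
\]
\end{lemma}

\begin{proof}
For $j=0$ the integrand is zero. Suppose the claim holds for some $j<n$
and all $K$. Choose $0\leq\eta\in C_c^\infty(N)$ with $\eta=1$ on $K$. Since
$U=0$ on $N\times\partial\Sigma$, Lemma~\ref{lem:green} applies to
$\Xi=U\,\Omega^j\wedge\omega^{n-j}$, and $m'(i)=\int_X\eta\,\dot U_i\,\omega^n$
for $i=0,1$. It gives
\[
 \int_{X\times\Sigma}\eta\,\Omega^{j+1}\wedge\omega^{n-j}
 =\int_{X\times\Sigma}(\eta\,\omega+U\ddc\eta)\wedge\Omega^j\wedge\omega^{n-j}
 +\int_X\eta\,(\dot U_1-\dot U_0)\,\omega^n .
\]
We have $\eta\,\omega+U\ddc\eta\leq C\omega$, so the first term on the right is
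at most $C\eps$ by the inductive hypothesis for $\supp\eta$. The second is
at most $C\eps$ by \eqref{eq:bounds}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:slope}}
Write $\eta=\chi_4$. Then $\supp d\eta$ is a compact subset of $N$. We have no
lower bound for $F$, so we truncate it. For $0<\sigma<1$ put
\[
 G=\log\bigl((1-\sigma)e^F+\sigma e^{-k_0U}\bigr),\qquad
 \beta=(1-\sigma)e^{F-G}\in(0,1).
\]
Then $G\geq-C_\sigma$ on $Y$, and hence $\beta\leq C_\sigma e^F$. By
Lemma~\ref{lem:upper}, $|G|\leq C_\sigma$ on $N\times\Sigma$. Define
\[
 \Xi=G\,\Omega^n-U\,\vartheta\wedge\sum_{j=0}^{n-1}\Omega^j\wedge\omega^{n-1-j},
 \qquad m(t)=\int_{X\times\{\tau\}}\eta\,\Xi .
\]
This is the usual formula for the Mabuchi functional, truncated and
localized. On $N\times\partial\Sigma$ we have $U=F=G=0$, so
Lemma~\ref{lem:green} applies. We estimate the terms in that lemma one
at a time.

\subsubsection*{The main term}
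Since $\vartheta\wedge\omega^n=0$, equation \eqref{eq:ma} gives
\[
 \ddc\Xi=(\ddc G-\vartheta)\wedge\Omega^n
 =\eps\,(\Delta_\Omega G-\tr_\Omega\vartheta)\,\omega^n\wedge dA .
\]
By convexity of $(x,y)\mapsto\log(e^x+e^y)$, we have
$\Delta_\Omega G\geq\beta\Delta_\Omega F+(1-\beta)\Delta_\Omega(-k_0U)$. By
Lemma~\ref{lem:bochner} and the choice of $k_0$,
\[
 \Delta_\Omega F\geq\tr_\Omega\vartheta-k_0\tr_t\omega,\qquad
 \Delta_\Omega(-k_0U)\geq\tr_\Omega\vartheta-k_0(n+1).
\]
Hence $\Delta_\Omega G-\tr_\Omega\vartheta\geq-C_\sigma(1+e^F\tr_t\omega)$. On each
slice $e^F(\tr_t\omega)\,\omega^n=n\,\omega\wedge\Omega_t^{n-1}$, and the mass of
this form on $\supp\eta$ is bounded by \eqref{eq:cln}. Therefore
$\int\eta\,\ddc\Xi\geq-C_\sigma\eps$.

\subsubsection*{The cutoff error}
On $\supp d\eta\times\Sigma$ the functions $G$ and $U$ are bounded. The forms
$\ddc\eta$ and $\vartheta$ lie between $-C\omega$ and $C\omega$. So
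\[
 |\ddc\eta\wedge\Xi|\leq C_\sigma\sum_{j=0}^n\Omega^j\wedge\omega^{n+1-j},
\]
and Lemma~\ref{lem:mass} gives $|\int\ddc\eta\wedge\Xi|\leq C_\sigma\eps$. We
conclude that
\begin{equation}\label{eq:almost}
 m'(1)-m'(0)\geq-C_\sigma\eps .
\end{equation}

\subsubsection*{The endpoint derivatives}
Let $t=i\in\{0,1\}$. We have $\dot F=\Delta_t\dot U$ and
$\dot G=\beta\Delta_t\dot U-k_0(1-\beta)\dot U$. Integrating by parts on $X$,
\[
 \frac d{dt}\int_X\eta\,G\,\Omega_t^n
 =\int_X\dot U\Bigl(\Delta_t\bigl(\eta(G+\beta)\bigr)-k_0\eta(1-\beta)\Bigr)\Omega_t^n .
\]
Since $\varphi_i$ vanishes near $\supp d\eta$, we have
$\ddc(\eta\varphi_i)=\eta(\Omega_i-\omega)$. Another integration by parts gives,
at $t=i$,
\begin{align*}
 &\frac d{dt}\int_X\eta\,U\,\vartheta\wedge\sum_{j=0}^{n-1}\Omega_t^j\wedge\omega^{n-1-j}\\
 &\qquad=\int_X\eta\,\dot U\,\vartheta\wedge\sum_{j=0}^{n-1}
   \Bigl((j+1)\,\Omega_t^j\wedge\omega^{n-1-j}-j\,\Omega_t^{j-1}\wedge\omega^{n-j}\Bigr)
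 =\int_X\eta\,\dot U\,(\tr_t\vartheta)\,\Omega_t^n .
\end{align*}
Thus $m'(i)=\int_X\dot U_i\,E_{i,\sigma}\,\omega_{\varphi_i}^n$, where
\[
 E_{i,\sigma}=\Bigl(\Delta_t\bigl(\eta(G+\beta)\bigr)-k_0\eta(1-\beta)
   -\eta\tr_t\vartheta\Bigr)\Big|_{t=i}.
\]
This function is supported in $\supp\eta$. It is determined by $\varphi_i$
and $\sigma$, so it does not depend on $\eps$. As $\sigma\to0$, we have
$G\to F$ and $\beta\to1$ smoothly on the slice $t=i$. On this slice $F=0$
near $\supp d\eta$. So by \eqref{eq:scalar},
\[
 E_{i,\sigma}\longrightarrow\Delta_\omega\eta-\eta\,S_{\omega_{\varphi_i}}
 \qquad\text{uniformly as }\sigma\to0 .
\]
By \eqref{eq:bounds}, $\dot U_i$ is bounded, and it is $O(\eps)$ on
$\supp\Delta_\omega\eta$. Hence
\[
 \Bigl|m'(i)+\int_X\eta\,\dot U_i\,S_{\omega_{\varphi_i}}\omega_{\varphi_i}^n\Bigr|
 \leq C\eps+e(\sigma),
\]
where $e(\sigma)$ is independent of $\eps$ and tends to zero with $\sigma$.
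Insert this in \eqref{eq:almost}, let $\eps\to0$, and then let
$\sigma\to0$. \qed

\section{The Lichnerowicz equation and uniqueness}\label{sec:unique}

\subsection{Decaying solutions of the Lichnerowicz equation}
Suppose now that $\omega$ is scalar-flat. Put $\DD=\bar\partial\nabla^{1,0}$
and $L_\omega=\DD^*\DD$. We recall the standard formulas
\cite[Chapter~4]{Szekelyhidi}
\begin{equation}\label{eq:linear}
 L_\omega v=\Delta_\omega^2v+\langle\vartheta,\ddc v\rangle,\qquad
 S_{\omega_{sv}}\,\omega_{sv}^n=\bigl(-sL_\omega v+O(s^2)\bigr)\omega^n .
\end{equation}
In particular $L_\omega$ is real, elliptic and formally self-adjoint. The
next lemma corresponds to \cite[Lemma~7.2]{Yao}. We replace the Jacobi
field estimate used there by a conservation law.

\begin{lemma}\label{lem:kernel}
Let $h$ be a real measurable function with $|h|\leq Cr^{-\gamma}$, where
$\gamma>n-2$. If $L_\omega h=0$ in the sense of distributions, then $h=0$.
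\end{lemma}

\begin{proof}
By elliptic regularity $h$ is smooth. Interior estimates on rescaled
annuli give $|\nabla^jh|\leq Cr^{-\gamma-j}$ for $j\leq2$. Hence
\[
 0=\int_X\langle\DD h,\DD(\chi_1h)\rangle\,\omega^n
 =\int_X\chi_1|\DD h|^2\,\omega^n+O(R^{2n-2\gamma-4}).
\]
Letting $R\to\infty$ gives $\DD h=0$. So $\nabla^{1,0}h$ is holomorphic, and
$Z=J\nabla h$ is a Killing field which tends to zero at infinity.

By \eqref{eq:decay}, $\nabla^2(r^2)\geq g$ on some set $\{r\geq R_1\}$. Let $x$
be a point of this set and let $\xi\in T_xX$ satisfy $dr(\xi)>0$. Along the
geodesic with initial velocity $\xi$, the function $r^2$ remains convex
and increasing, so the geodesic tends to infinity. The inner product of
a Killing field with the velocity of a geodesic is constant. Here it
tends to zero, so $g(Z(x),\xi)=0$. Such vectors $\xi$ span $T_xX$, and
therefore $Z=0$ on $\{r\geq R_1\}$. By the identity theorem $\nabla h=0$ on
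$X$. Since $h$ decays, $h=0$.
\end{proof}

\subsection{A proof of uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Let $h_{R,\eps}$ be the initial velocity $\dot U^0_0$ of the solution of
\eqref{eq:ma} with $v=0$, restricted to $\{r\leq R\}$ and extended by zero.
By \eqref{eq:bounds} and \eqref{eq:velocity}, we have
$|h_{R,\eps}|\leq C_1r^{-\gamma}$ on $X$ and $h_{R,\eps}\leq u$ on $\{r\leq R\}$.
For each $R$, let $h_R$ be a weak-$*$ limit in $L^\infty(X)$ along a sequence
$\eps\to0$. Let $h$ be a weak-$*$ limit of $h_R$ along a sequence
$R\to\infty$. Then
\begin{equation}\label{eq:h}
 |h|\leq C_1r^{-\gamma},\qquad h\leq u\qquad\text{almost everywhere}.
\end{equation}

We claim that $\int_Xh\,L_\omega v\,\omega^n=0$ for every real
$v\in C_c^\infty(X)$. After scaling $v$, we may assume that $v\in\VV_R$ for all
large $R$. We apply Proposition~\ref{prop:slope} with $\varphi_0=sv$, where
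$|s|\leq1$.

Because $\omega_u$ and $\omega$ are scalar-flat, $\chi_4S_{\omega_{\varphi_1}}$ is
supported in $\{R\leq r\leq2R\}$. On this annulus
$|\nabla^j\varphi_1|\leq CR^{-\gamma-j}$ for $j\leq4$, while $\tr_\omega\vartheta=0$
and $|\vartheta|\leq CR^{-2}$. So \eqref{eq:scalar} gives
$|S_{\omega_{\varphi_1}}|\leq CR^{-\gamma-4}$ there. By \eqref{eq:bounds}, the
term at $t=1$ in Proposition~\ref{prop:slope} is $O(R^{2n-2\gamma-4})$. Thus
\[
 \liminf_{\eps\to0}\int_X\dot U_0^{sv}\,S_{\omega_{sv}}\,\omega_{sv}^n
 \geq-CR^{2n-2\gamma-4},
\]
with $C$ independent of $R$ and $s$.

The form $S_{\omega_{sv}}\omega_{sv}^n$ is $O(|s|)$ and is supported in
$\supp v$. By Lemma~\ref{lem:concave}, replacing $\dot U_0^{sv}$ by
$h_{R,\eps}$ changes the integral by at most $C_vs^2$, where $C_v$ is
independent of $R$, $\eps$ and $s$. Keep $s$ fixed and pass to the two weak
limits. Since $\gamma>n-2$, we obtain
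\[
 \int_Xh\,S_{\omega_{sv}}\,\omega_{sv}^n\geq-C_vs^2 .
\]
By \eqref{eq:linear}, it follows that $s\int_Xh\,L_\omega v\,\omega^n\leq C_v'\,s^2$
for $s$ of either sign. This proves the claim.

Lemma~\ref{lem:kernel} now gives $h=0$, so $u\geq0$ by \eqref{eq:h}. The
metric $\omega_u$ is also AC, of order $\min\{\delta,\gamma+2\}$, and
$\omega=\omega_u+\ddc(-u)$ with $-u\in\HH_{-\gamma}(X,\omega_u)$. Exchanging the
two metrics gives $-u\geq0$. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ac}]
By Theorem~\ref{thm:ddc}, $\omega_1=\omega_0+\ddc u$ with
$u\in\HH_{-\gamma}(X,\omega_0)$ and $\gamma>2n-4\geq n-2$.
Theorem~\ref{thm:potential} gives $u=0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:zero}}
As in \cite{Yao}, we start from a theorem of Ache--Viaclovsky
\cite[Theorem~1.4 and Remark~1.5]{AV}. It states that a scalar-flat
K\"ahler metric satisfying the $o(1)$ condition of
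Corollary~\ref{cor:zero} is ALE of order $2n-2$ in some other chart. (The
parallel tensor $J$ has a constant limit in that chart, so the group at
infinity is again unitary after a rotation.) We apply this to $g_0$ alone.
Fix $\delta\in(n-1,2n-2)$. By Theorem~\ref{thm:main}, it suffices to show
that $g_1$ has order $\delta$ in the new chart.

Let $\nabla$ be the connection of $g_0$, and put $\alpha=\omega_1-\omega_0$. The old
and new radii are both comparable to the $g_0$-distance from a point. So
the estimates $|\nabla^j\alpha|=o(r^{-j})$ remain valid. We work on the
Euclidean cover of the end, in the new real coordinates, with the operator
$P=g_1^{ab}\partial_a\partial_b$. Since $g_1\to g_\euc$ and $0<\delta<2n-2$, we have
$Pr^{-\delta}\leq-C^{-1}r^{-\delta-2}$ for large $r$. By the maximum principle,
\begin{equation}\label{eq:mp}
 f\to0\ \text{ and }\ Pf\geq-Cr^{-\delta-2}\ \text{ near infinity}
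 \quad\Longrightarrow\quad f\leq C'r^{-\delta}.
\end{equation}
Let $\square=g_1^{p\bar q}\nabla_p\nabla_{\bar q}$, which equals $\Delta_{\omega_1}$ on
functions. If $T$ is a function or tensor with $|T|+r|\nabla T|$ bounded,
then $2\,\square T=PT+O(r^{-\delta-2})$ componentwise.

Put $F=\log(\omega_1^n/\omega_0^n)$. By \eqref{eq:scalar},
$\square F=\tr_{\omega_1}\Ric(\omega_0)=O(r^{-\delta-2})$. Applying \eqref{eq:mp} to
$\pm F$, and then rescaled Schauder estimates, we get
$|\nabla^jF|=O(r^{-\delta-j})$. Differentiate the definition of $F$ twice, use
$d\alpha=0$, and commute derivatives. This gives
\begin{equation}\label{eq:alpha}
 \square\alpha=\ddc F+\nabla\alpha*\nabla\alpha+\Rm(g_0)*\alpha,
\end{equation}
where $*$ denotes contractions using $g_0$ and $g_1$. So the Euclidean
components of $\alpha$ satisfy
\[
 |P\alpha_{ab}|\leq C_2|\nabla_\euc\alpha|^2+Cr^{-\delta-2}.
\]
Here and below, norms of $\alpha$ and $\nabla_\euc\alpha$ are the Euclidean norms of
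their arrays of components. Since $\alpha\to0$, it follows that
$P|\alpha|^2\geq|\nabla_\euc\alpha|^2-Cr^{-\delta-2}$ for large $r$. Thus \eqref{eq:mp}
applies to $\pm\alpha_{ab}+C_2|\alpha|^2$, and $\alpha=O(r^{-\delta})$.

Finally, regard \eqref{eq:alpha} as a linear elliptic system for $\alpha$
whose first-order coefficient is $\nabla\alpha=O(r^{-1})$. Rescaled Schauder
estimates give $|\nabla^j\alpha|=O(r^{-\delta-j})$, with a fixed loss in the number
of derivatives. Hence $g_1$ is ALE of order $\delta>n-1$ in the chart of
$g_0$, as required. \qed

\end{document}
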